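\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{dfn}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}

\title{A short proof of the spectral Erd\H{o}s--Simonovits regularization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{center}
{\bf ABSTRACT}
\end{center}

A graph is $K$-almost regular if no vertex degree exceeds $K$ times another. Xu, Gao and Chang proved that for $0<\varepsilon\leq\frac12$, every large $n$-vertex graph with spectral radius at least $cn^{\frac12+\varepsilon}$ has a $K$-almost regular subgraph with $n'\geq n^{\frac{2\varepsilon^2+\varepsilon}{24}}$ vertices and at least $c'n'^{\frac32+\varepsilon}$ edges, where $K$ and $c'$ depend only on $c$ and $\varepsilon$. We give a self-contained proof of less than a page. It makes two extremal choices and applies the Cauchy--Schwarz inequality, and it uses no earlier regularization theorem. The same proof gives $n'\geq n^{\gamma}$ for any fixed $\gamma<2\varepsilon$, and no exponent above $2\varepsilon$ is possible.

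\section{Introduction}

Graphs in this paper are finite and simple. For a graph $G$, we write $|G|$ for its order, $e(G)$ for its number of edges, and $\delta(G)$, $d(G)$ and $\Delta(G)$ for its minimum, average and maximum degree. The spectral radius $\lambda(G)$ is the largest eigenvalue of the adjacency matrix $A(G)$. It satisfies
$$\delta(G)\leq d(G)\leq\lambda(G)\leq\Delta(G).$$
We are interested in subgraphs for which these four quantities agree up to a constant factor.

\begin{dfn}[Erd\H{o}s and Simonovits \cite{ES}]
Let $K\geq1$. We say that $G$ is \emph{$K$-almost regular} when $\Delta(G)\leq K\delta(G)$.
\end{dfn}

The regularization theorem of Erd\H{o}s and Simonovits \cite{ES}, and its variant due to Jiang and Seiver \cite{JS}, pass from an $n$-vertex graph with $\Omega(n^{1+\varepsilon})$ edges to an almost regular subgraph with $\Omega(n'^{1+\varepsilon})$ edges, whose order $n'$ is at least a fixed power of $n$. In 2024, Xu, Gao and Chang showed that for exponents above $\frac12$, a lower bound on the spectral radius is enough.

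\begin{theorem}[Xu, Gao and Chang \cite{XGC}, Theorem 1.4]\label{thm-xgc}
For all $0<\varepsilon\leq\frac12$ and $c>0$, there are $K\geq 1$ and $c'>0$ such that the following holds for all sufficiently large $n$. Every $n$-vertex graph $G$ with $\lambda(G)\geq cn^{\frac12+\varepsilon}$ has a $K$-almost regular subgraph $G'$ of order $n'\geq n^{\frac{2\varepsilon^2+\varepsilon}{24}}$ with $e(G')\geq c'n'^{\frac32+\varepsilon}$.
\end{theorem}

Their proof has two stages. The first finds a subgraph of large average degree by an iteration, in which each graph is assigned one of two types and the second type is split into three cases. The second stage applies the theorem of Jiang and Seiver, which is proved by another iteration.

Each stage has since received a different treatment. Cai, Zeng and Zhang \cite{CZZ} showed that if $\frac32<p<2$ and every subgraph $F$ of an $n$-vertex graph $G$ has $e(F)\leq M|F|^p$, then $\lambda(G)=O(Mn^{p-1})$. They use a layer-cake decomposition and a Hardy-type integral estimate, and they go on to find the sharp constant. Jiang and Longbrake \cite{JL} proved a stronger form of the regularization theorem, with $K=6$, by extracting nested matchings and grouping them dyadically by size. Combining these two results, with $p$ slightly larger than $\frac32$, gives a second two-stage proof of Theorem \ref{thm-xgc}.

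Here we obtain density and almost regularity together, from a single estimate. We prove the following statement, which needs no assumption on the size of $n$ or of $\lambda(G)$.

\begin{theorem}\label{thm-main}
Let $0<\eta\leq\frac12$ and $K=4\cdot8^{1/\eta}$. Every $n$-vertex graph $G$ with at least one edge has a $K$-almost regular subgraph $G'$, of order $n'$ say, such that
$$\delta(G')\geq\frac{\lambda(G)}{2K}\Big(\frac{n'}{n}\Big)^{\frac12+\eta}.$$
\end{theorem}

Taking $\eta$ smaller than $\varepsilon$ forces $n'$ to be large, and yields the next theorem.

\begin{theorem}\label{thm-order}
Let $0<\varepsilon\leq\frac12$, $c>0$ and $0<\gamma<2\varepsilon$, and put $K=4\cdot8^{4/(2\varepsilon-\gamma)}$. If $n$ is sufficiently large, then every $n$-vertex graph $G$ with $\lambda(G)\geq cn^{\frac12+\varepsilon}$ has a $K$-almost regular subgraph $G'$ of order $n'\geq n^\gamma$ with $e(G')\geq\frac{c}{4K}n'^{\frac32+\varepsilon}$.
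\end{theorem}

Since $\frac{2\varepsilon^2+\varepsilon}{24}<\frac{\varepsilon}{3}$, the case $\gamma=\frac{\varepsilon}{3}$ contains Theorem \ref{thm-xgc}. It also contains the first-stage result \cite[Theorem 1.3]{XGC}, which asks for order at least $n^{\frac{\varepsilon}{3}}$ and average degree $\Omega(n'^{\frac12+\varepsilon})$. Unbalanced complete bipartite graphs, which also serve as examples in \cite{XGC}, show that there is little room for improvement in the exponents.

\vskip 0.2cm
\noindent\textbf{Construction:} Fix $c>0$ and $0\leq\varepsilon<\frac12$, and let $a=\lceil2c^2n^{2\varepsilon}\rceil$. For large $n$ we have $a\leq\frac n2$, so
$$\lambda(K_{a,n-a})=\sqrt{a(n-a)}\geq cn^{\frac12+\varepsilon}.$$
Suppose that a $K$-almost regular subgraph $G'$ has at least one edge, and has $b$ vertices in the part of size $n-a$. Then $b\,\delta(G')\leq e(G')\leq aK\delta(G')$, and hence $|G'|\leq(K+1)a=O(n^{2\varepsilon})$. Thus $\gamma$ cannot exceed $2\varepsilon$. For $\varepsilon=0$ the order of $G'$ is bounded, so Theorem \ref{thm-xgc} fails when the exponent $\frac12+\varepsilon$ is replaced by one that is at most $\frac12$.
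\vskip 0.2cm

The main application in \cite{XGC} concerns Tur\'an-type problems. For a family $\mathcal H$ of graphs, let $ex(n,\mathcal H)$ and $spex(n,\mathcal H)$ be the largest values of $e(G)$ and $\lambda(G)$ over $n$-vertex graphs $G$ with no subgraph in $\mathcal H$. This application also follows at once from Theorem \ref{thm-main}.

\begin{theorem}[Xu, Gao and Chang \cite{XGC}, Theorem 1.6]\label{thm-turan}
For $\frac12<\xi\leq1$, the bounds $ex(n,\mathcal H)=O(n^{1+\xi})$ and $spex(n,\mathcal H)=O(n^\xi)$ are equivalent. Furthermore, $ex(n,\mathcal H)=\Theta(n^{1+\xi})$ implies $spex(n,\mathcal H)=\Theta(n^\xi)$.
\end{theorem}

Several ingredients of our proof are borrowed. Pairing a small vertex set with each block of an equal partition goes back to \cite{ES}. The observation that this costs only the square root of the number of blocks in the spectral setting is from \cite{XGC}. Choosing an extremal subgraph in place of iterating, and deleting vertices of low degree, are standard devices. What shortens the proof is our choice of the small set: it consists of the vertices of full degree in a maximal subgraph of bounded degree. This imitates the familiar argument that the vertices of a maximal matching cover all edges. Once that set is shown to be large, the bounded-degree subgraph is already dense, and no second stage is needed.

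Section 2 contains the proofs of Theorems \ref{thm-main}, \ref{thm-order} and \ref{thm-turan}, in that order. Section 3 comments on the limits of the argument.

\section{Proofs of main results}

Let $F$ be a graph and $U\subseteq V(F)$. We denote by $F[U]$ the subgraph induced by $U$. For a vector $\mathbf x$ indexed by $V(F)$, the vector $\mathbf x_U$ agrees with $\mathbf x$ on $U$ and is zero elsewhere. All norms are Euclidean.

Besides the degree bounds in the introduction, we use two standard consequences of the Perron--Frobenius theorem. First, $\lambda(F)$ has a non-negative unit eigenvector. Second, the spectral radius of a graph is the operator norm of its adjacency matrix, so that
\begin{equation}\label{eq-norm}
\mathbf y^{\intercal}A(F)\mathbf z\leq\lambda(F[U])\,\|\mathbf y\|\,\|\mathbf z\|\qquad\text{whenever $\mathbf y$ and $\mathbf z$ vanish outside $U$.}
\end{equation}

\subsection{Proof of Theorem \ref{thm-main}.}

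Choose a subgraph $F$ of $G$ that maximizes $\lambda(F)/|F|^{\frac12+\eta}$, and put $m=|F|$ and $\lambda=\lambda(F)$. Then $\lambda>0$, and
\begin{equation}\label{eq-max}
\lambda(F')\leq\lambda\Big(\frac{|F'|}{m}\Big)^{\frac12+\eta}\qquad\text{for every subgraph $F'$ of $G$.}
\end{equation}
Let $D=\lceil\lambda/2\rceil$, and choose an edge-maximal spanning subgraph $H$ of $F$ with $\Delta(H)\leq D$. Let $S$ be the set of vertices of degree $D$ in $H$, and put $s=|S|$ and $T=V(F)\setminus S$. By maximality, every edge of $F[T]$ belongs to $H$. Hence all degrees in $F[T]$ are at most $D-1<\lambda/2$.

\begin{claim}\label{claim}
$s>2m/K$.
\end{claim}

\begin{proof}
Let $A=A(F)$, and let $\mathbf x$ be a non-negative unit eigenvector for $\lambda$. The degree bound on $F[T]$ gives $\mathbf x_T^{\intercal}A\mathbf x_T<\lambda/2$. Therefore
$$\lambda=\mathbf x^{\intercal}A\mathbf x\leq\mathbf x_T^{\intercal}A\mathbf x_T+2\,\mathbf x_S^{\intercal}A\mathbf x<\frac\lambda2+2\,\mathbf x_S^{\intercal}A\mathbf x.$$
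So $\mathbf x_S^{\intercal}A\mathbf x>\lambda/4$, and in particular $s\geq1$. Split $V(F)$ into $k=\lceil m/s\rceil\leq2m/s$ sets $V_1,\dots,V_k$, each of size at most $s$. Every graph $F[S\cup V_i]$ has at most $2s$ vertices, and $\sum_i\|\mathbf x_{V_i}\|\leq\sqrt k$ by the Cauchy--Schwarz inequality. By (\ref{eq-norm}) and (\ref{eq-max}),
$$\frac\lambda4<\sum_{i=1}^k\mathbf x_S^{\intercal}A\mathbf x_{V_i}\leq\sum_{i=1}^k\lambda(F[S\cup V_i])\,\|\mathbf x_{V_i}\|\leq\lambda\Big(\frac{2s}{m}\Big)^{\frac12+\eta}\sqrt{\frac{2m}{s}}=2\lambda\Big(\frac{2s}{m}\Big)^{\eta}.$$
Thus $2s/m>8^{-1/\eta}=4/K$.
\end{proof}

By Claim \ref{claim}, $e(H)\geq sD/2>mD/K$. Delete from $H$, one at a time and for as long as possible, vertices whose current degree is less than $D/K$. There are at most $m$ deletions and each removes fewer than $D/K$ edges, so some edge survives. The remaining graph $G'$ has all its degrees between $D/K$ and $D$, and so it is $K$-almost regular. Finally, (\ref{eq-max}) with $F'=G$, together with $n'=|G'|\leq m$, gives
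$$\delta(G')\geq\frac{\lambda}{2K}\geq\frac{\lambda(G)}{2K}\Big(\frac mn\Big)^{\frac12+\eta}\geq\frac{\lambda(G)}{2K}\Big(\frac{n'}{n}\Big)^{\frac12+\eta}.$$
This proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm-order}.}

Apply Theorem \ref{thm-main} with $\eta=\frac{2\varepsilon-\gamma}{4}$, which lies in $(0,\varepsilon)$. We obtain a $K$-almost regular subgraph $G'$ of order $n'$ with
$$n'>\delta(G')\geq\frac{c}{2K}\,n^{\varepsilon-\eta}\,n'^{\frac12+\eta}.$$
Since $n\geq n'$, this gives $e(G')\geq\frac12n'\delta(G')\geq\frac{c}{4K}n'^{\frac32+\varepsilon}$. Since $n'^{\eta}\geq1$, it also gives $n'\geq(\frac{c}{2K})^2n^{2(\varepsilon-\eta)}$. As $2(\varepsilon-\eta)=\varepsilon+\frac\gamma2>\gamma$, we have $n'\geq n^\gamma$ for all sufficiently large $n$. \qed

\subsection{Proof of Theorem \ref{thm-turan}.}

From $d(G)\leq\lambda(G)$ we get $2\,ex(n,\mathcal H)\leq n\cdot spex(n,\mathcal H)$. It therefore suffices to show that $ex(n,\mathcal H)=O(n^{1+\xi})$ implies $spex(n,\mathcal H)=O(n^\xi)$.

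Choose $C>0$ such that every graph $F$ with no subgraph in $\mathcal H$ has $e(F)\leq C|F|^{1+\xi}$. Let $G$ be such a graph, with $n$ vertices and at least one edge. The subgraph $G'$ given by Theorem \ref{thm-main} with $\eta=\xi-\frac12$ satisfies
$$\frac{\lambda(G)}{2K}\Big(\frac{n'}{n}\Big)^{\xi}\leq\delta(G')\leq\frac{2e(G')}{n'}\leq2Cn'^{\xi}.$$
Hence $\lambda(G)\leq4KCn^\xi$. \qed

\section{Concluding Remark}

The role of the threshold $\frac12$ can be read off from the last display in the proof of Claim \ref{claim}. Cutting $F$ into blocks loses a factor of order $(m/s)^{\frac12}$, while the choice of $F$ gains a factor of order $(m/s)^{\frac12+\eta}$. Any $\eta>0$ therefore bounds $m/s$.

The constant $K$ obtained in this way is exponential in $1/\eta$, and we have not tried to optimize it. The longer route through \cite{CZZ} and \cite{JL} gives $K=6$, and with $p$ close to $\frac32$ it also reaches every exponent $\gamma<2\varepsilon$. The advantage of the present proof is its brevity. Because our $K$ is unbounded as $\eta\to0$, the argument does not reach the endpoint $\gamma=2\varepsilon$, nor does it address the problem posed in \cite{XGC} about graphs with $\lambda(G)\geq n^{\frac12}\log n$.

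\begin{thebibliography}{9}

\bibitem{CZZ} D. Cai, J. Zeng and X.-D. Zhang, Sharp bounds for Guiduli-type hereditary spectral problems, arXiv:2606.08913, 2026.

\bibitem{ES} P. Erd\H{o}s and M. Simonovits, Some extremal problems in graph theory, in: \emph{Combinatorial Theory and its Applications I} (Proc. Colloq., Balatonf\"ured, 1969), North-Holland, Amsterdam, 1970, 377--390.

\bibitem{JL} T. Jiang and S. Longbrake, Regularization and asymmetric extremal numbers of subdivisions, arXiv:2507.03261, 2025.

\bibitem{JS} T. Jiang and R. Seiver, Tur\'an numbers of subdivided graphs, \emph{SIAM J. Discrete Math.} 26 (2012), 1238--1255.

\bibitem{XGC} W. Xu, G. Gao and A. Chang, Almost regular subgraphs under spectral radius constrains, arXiv:2409.10853, 2024.

\end{thebibliography}

\end{document}
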